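\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Asymptotic stability of the sine-Gordon kinks]{A short proof of the
asymptotic stability of the sine-Gordon kinks in weighted Sobolev norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

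\begin{abstract}
We give a short, self-contained proof of the theorem of Koch and Yu on the
asymptotic stability of the sine-Gordon kinks. As in their work, the B\"acklund
transform turns the problem into one about small solutions. For perturbations in
$H^{1,s}\times L^{2,s}$ with $s>1/2$, we deduce the decay of small solutions from
Poisson's formula for one bounded holomorphic function, without solving an inverse
scattering problem. For smoother perturbations, the asymptotic formula comes from an
ordinary differential equation along rays. A conservation law bounds the center for
every small perturbation in $H^1\times L^2$, so the extra weight assumed for this
purpose can be dropped. We also correct a numerical constant in the logarithmic phase.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider real-valued solutions of the sine-Gordon equation on the line,
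\begin{equation}\label{sg}
f_{tt}-f_{xx}+\sin f=0 .
\end{equation}
Its flow preserves the energy and the momentum
\[
E=\int_\R \tfrac12(f_t^2+f_x^2)+1-\cos f\ dx,\qquad P=\int_\R\tfrac12 f_tf_x\ dx .
\]
Throughout, a \emph{solution} is a global solution with
$f_t,f_x,\sin(f/2)\in C_tL^2_x$. The \emph{kink} of velocity $\beta\in(-1,1)$ and
center $x_0$ is the solution
\[
Q(t,x;\beta,x_0)=4\arctan e^{\gamma(x-\beta t-x_0)},\qquad \gamma=(1-\beta^2)^{-1/2}.
\]

Orbital stability of the kinks in $H^1\times L^2$ goes back to Henry, Perez, and
Wreszinski \cite{HPW}; Hoffman and Wayne \cite{HW} reproved it with the B\"acklund
transform. Wobbling kinks prevent asymptotic stability in that space, so one must
impose symmetry or decay. Alejo, Mu\~noz, and Palacios \cite{AMP} proved local
asymptotic stability on a manifold of symmetric data. The other results we discuss use
the norms $\norm{h}_{H^{m,s}}=\norm{\lra{x}^sh}_{H^m}$, with $L^{2,s}=H^{0,s}$. Chen,
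Liu, and Lu \cite{CLL} used inverse scattering and nonlinear steepest descent to obtain
local asymptotic stability in $H^{1,s}\times L^{2,s}$ and full asymptotics in
$H^{2,s}\times H^{1,s}$, for $s>1/2$. Perturbative proofs in $H^{3,1}\times H^{2,1}$
are due to L\"uhrmann and Schlag \cite{LS} for odd perturbations and to Chen and
L\"uhrmann \cite{CL} in general. Koch and Yu \cite{KY} used the B\"acklund transform
to prove
\begin{enumerate}[(I)]
\item convergence to a kink on the whole line, for perturbations in
$H^{1,1/2+}\times L^{2,1/2+}$;
\item decay at the rate $t^{-1/2}$ and an asymptotic formula, for perturbations in
$H^{5/2+,1}\times H^{3/2+,1}$;
\item boundedness of the center, for perturbations in $H^{5/2+,2}\times H^{3/2+,2}$.
\end{enumerate}
We prove all three by elementary means. No stability or long time result for a
nonlinear equation is taken from the literature.

\subsection{Complete integrability}
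Two algebraic facts will be used. The first is the Lax pair \cite{AKNS,Kaup}. For
$z\in\Cp\setminus\{0\}$ let
\[
A_\pm=-\frac{iz}4\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\pm\frac{i}{4z}\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix}
+\frac{\phi_t+\phi_x}{4}J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
A smooth function $\phi$ solves \eqref{sg} exactly when
$\partial_tA_+-\partial_xA_-+[A_+,A_-]=0$, that is, when the system
\begin{equation}\label{lax}
\Psi_x=A_+\Psi,\qquad \Psi_t=A_-\Psi
\end{equation}
is compatible. The second is the B\"acklund transform. For $\beta\in(-1,1)$ and
$a=\sqrt{\frac{1+\beta}{1-\beta}}$, we call $f$ a \emph{B\"acklund transform} of
$\phi$ with parameter $a$ if
\begin{equation}\label{bt}
(\partial_t+\partial_x)(f-\phi)=\frac2a\sin\frac{f+\phi}2,\qquad
(\partial_t-\partial_x)(f+\phi)=-2a\sin\frac{f-\phi}2 .
\end{equation}
Since $a+a^{-1}=2\gamma$ and $a-a^{-1}=2\beta\gamma$, this is the same as
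\begin{align}
f_x&=\phi_t+2\gamma\sin\tfrac f2\cos\tfrac\phi2
-2\beta\gamma\cos\tfrac f2\sin\tfrac\phi2,\label{btx}\\
f_t&=\phi_x-2\beta\gamma\sin\tfrac f2\cos\tfrac\phi2
+2\gamma\cos\tfrac f2\sin\tfrac\phi2.\label{btt}
\end{align}

\subsection{Nonlinear Klein-Gordon equations in 1D}
To leading order, a small solution of \eqref{sg} obeys
$\phi_{tt}-\phi_{xx}+\phi=\phi^3/6$. It decays like a linear wave and acquires a
logarithmic phase. Delort \cite{De} and Lindblad and Soffer \cite{LiSo} established
this by passing to an ODE in hyperbolic coordinates. Hayashi and Naumkin \cite{HN}
treated data without compact support by relating the Lorentz boost to a weighted norm
of the profile. To reach the regularity in (II), Koch and Yu used the wave packet method
of Ifrim and Tataru \cite{IT}. Appendix \ref{appB} takes one idea from each of these
three approaches.

\subsection{Main results}
Given a solution $f$, a velocity $\beta$ and a path $x(t)$, we write
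\[
(\wt K,\wt K_0)(t,x)=(Q,Q_t)(t,x;\beta,y)|_{y=x(t)},\qquad
\varphi=f-\wt K,\qquad \theta=f_t-\wt K_0 .
\]
With $c=c(t)=\beta t+x(t)$, we also define, at each time, the operator
\[
\mcl GF(x)=\int_c^x\frac{\cosh\gamma(y-c)}{\cosh\gamma(x-c)}F(y)\,dy
-\frac{1}{2\cosh\gamma(x-c)}\int_\R\sgn(y-c)e^{-\gamma|y-c|}F(y)\,dy .
\]
The following is \cite[Theorem 1]{KY}, with the two changes described in Remarks
\ref{rmkc} and \ref{rmk16}.

\begin{thm}\label{thm1}
Fix $\beta_0\in(-1,1)$ and $x_0\in\R$, put $K=Q(\cdot,\cdot;\beta_0,x_0)$, and let $f$
be a solution.

{\rm(a) (Asymptotic stability).} Let $s>1/2$ and
$\norm{(f-K,f_t-K_t)(0)}_{H^{1,s}\times L^{2,s}}\le\eps\ll1$. There are
$\beta\in(-1,1)$ with $|\beta-\beta_0|\lesssim\eps$ and a $C^1$ path $x(t)$, $t\ge0$,
such that
\begin{enumerate}[\rm i)]
\item $|x(0)-x_0|\lesssim\eps$, and $x'(t)\to0$ as $t\to\infty$;
\item for all $t\ge0$,
\begin{equation}\label{orth}
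\int_\R\varphi(t,x)\sech\gamma(x-c(t))\,dx=0;
\end{equation}
\item $\norm{(\varphi,\theta)(t)}_{H^1\times L^2}\lesssim\eps$ for all $t\ge0$, and
\begin{gather}
\lim_{t\to\infty}\big(\norm{\varphi(t)}_{L^\infty}
+\norm{(\varphi_x,\theta)(t)}_{L^2+L^\infty}\big)=0,\label{lim1}\\
\lim_{t\to\infty}\norm{(\varphi,\varphi_x,\theta)(t)}_{L^2(|x|\ge t+R)}=0
\qquad\text{for every }R\in\R.\label{lim2}
\end{gather}
\end{enumerate}

{\rm(b) (Asymptotics of the difference).} Let $m>3/2$ and
$\norm{(f-K,f_t-K_t)(0)}_{H^{m+1,1}\times H^{m,1}}\le\eps\ll1$. Then, in addition,
\[
\norm{(\varphi,\varphi_x,\theta)(t)}_{L^\infty}\lesssim\eps\lra t^{-1/2},\qquad t\ge0 .
\]
There are $\delta,\kappa\in(0,1)$ and $W:\R\to\Cp$ with
$|W(\xi)|\lesssim\eps\lra\xi^{-1-2\delta}$ such that, for $t>0$,
\begin{equation}\label{asy}
(\varphi,\varphi_x,\theta)=\Big(\mcl G\mcl A_W,\ \
\mcl A_W+\gamma\varphi\cos\tfrac{\wt K}2,\ \
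\mcl B_W-\beta\gamma\varphi\cos\tfrac{\wt K}2\Big)+O(\eps t^{-1/2-\kappa}).
\end{equation}
Here $\rho=\sqrt{t^2-x^2}$, $\xi=x/\rho$, and
\begin{gather}
\mcl A_W=\Real\big[(-i\lra\xi-\beta\gamma\cos\tfrac{\wt K}2)\,\mcl W\big],\qquad
\mcl B_W=\Real\big[(i\xi+\gamma\cos\tfrac{\wt K}2)\,\mcl W\big],\notag\\
\mcl W(t,x)=t^{-1/2}1_{|x|<t}\,W(\xi)
\exp\Big(-i\rho+\frac{i|W(\xi)|^2}{16\lra\xi}\ln t\Big).\label{defW}
\end{gather}

{\rm(c) (Boundedness of the center).} Under the hypothesis of {\rm(a)} or of {\rm(b)},
we have $|x(t)-x_0|\lesssim\eps$ for all $t\ge0$.
\end{thm}

\begin{rmk}\label{rmkc}
In \cite{KY}, part (c) assumes smallness in $H^{m+1,2}\times H^{m,2}$. Under the
hypothesis of (a), a bounded center was obtained in \cite{CLL} by inverse scattering.
Our proof uses no weight at all; see Proposition \ref{propcenter}.
\end{rmk}

\begin{rmk}\label{rmk16}
The arXiv version of \cite{KY} has $32$ in place of $16$ in \eqref{defW}. The
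difference arises in its Appendix B.2.3, where the cubic term of $\phi-\sin\phi$ is given
the coefficient $1/12$ instead of $1/6$. It cannot be absorbed in $W$ unless $W=0$. The
value $1/16$ is the classical frequency shift of the pendulum, and it agrees with
\cite[Theorem 1.1]{CL}.
\end{rmk}

We also reprove \cite[Theorem 2]{KY}, which controls the difference by a small solution.

\begin{thm}\label{thm2}
Fix $\beta\in(-1,1)$ and $x_0\in\R$, and put $K=Q(\cdot,\cdot;\beta,x_0)$. Let $f,\phi$
be solutions related by \eqref{bt}, with
\[
\norm{(f-K,f_t-K_t)(0)}_{H^1\times L^2}+\norm{(\phi,\phi_t)(0)}_{H^1\times L^2}
\lesssim\eps\ll1 .
\]
There is a $C^1$ path $x(t)$ such that, at every time $t\ge0$:
\begin{enumerate}[\rm i)]
\item $|x(0)-x_0|\lesssim\eps$ and
$|x'(t)|\lesssim\norm{(\phi,\phi_t,\phi_x)}_{L^2+L^\infty}\lesssim\eps$;
\item \eqref{orth} holds;
\item $\norm{(\varphi,\theta)}_{H^1\times L^2}+\norm{(\phi,\phi_t)}_{H^1\times L^2}
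\lesssim\eps$, and
\begin{gather*}
\norm{\varphi}_{L^\infty}+\norm{(\varphi_x,\theta)}_{L^2+L^\infty}
\lesssim\norm{(\phi,\phi_t,\phi_x)}_{L^2+L^\infty},\\
\norm{(\varphi,\varphi_x,\theta)}_{L^\infty}
\lesssim\norm{(\phi,\phi_t,\phi_x)}_{L^\infty};
\end{gather*}
\item with $\mcl A=\phi_t-\beta\gamma\phi\cos\frac{\wt K}2$ and
$\mcl B=\phi_x+\gamma\phi\cos\frac{\wt K}2$,
\begin{gather*}
\varphi=\mcl G\mcl A+O\big(\norm{(\phi,\phi_t)}^2_{L^2+L^\infty}\big),\\
(\varphi_x,\theta)=\big(\mcl A+\gamma\varphi\cos\tfrac{\wt K}2,\
\mcl B-\beta\gamma\varphi\cos\tfrac{\wt K}2\big)
+O\big(\norm{\phi}_{L^\infty}^2+\norm{\phi_t}^2_{L^2+L^\infty}\big);
\end{gather*}
\item if $(f-K,f_t-K_t)(0)\in H^{1,s}\times L^{2,s}$ with $s>1/2$, then for $R\in\R$,
$t\ge1$ and $|x|\ge t+R$,
\[
|(\varphi,\varphi_x,\theta)|\lesssim
\min\{t^{-1/4}\lra{|x|-t}^{-1/4},\lra{|x|-t}^{-s}\}+|(\phi,\phi_t,\phi_x)|,
\]
where the constant also depends on $R$ and on the weighted norm.
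\end{enumerate}
\end{thm}

\subsection{Ideas of the proofs}
The reduction to a small solution is that of \cite{HW,AMP,KY}. Section \ref{secbt}
reproves the one direction of it that we need, and the operator $\mcl G$ comes from
\cite{KY}. In Section \ref{secthm2} we integrate \eqref{btx} at a fixed time from a
point where $f=\pi$. Such points are used in \cite[Section 5.3]{KY} for smooth
solutions. Starting from them lets us dispense with orbital stability and with the
inverse of the map $f\mapsto\phi$.

The main simplification concerns part (a). In \cite{KY}, the decay of $\phi$ rests on
the steepest descent analysis of Cheng, Venakides, and Zhou \cite{CVZ}, on a uniform in
time approximation theorem from \cite{CLL}, and on two higher conservation laws. We
replace all three by the function
\[
g=\frac{\mu_1\nu_1+\mu_2\nu_2}{\mu_1\nu_2-\mu_2\nu_1},
\]
where $\mu,\nu$ are the Jost solutions. It is bounded and holomorphic for $\Imag z>0$.
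On the real axis its real part oscillates and tends weakly to zero as $t\to\infty$, so
Poisson's formula gives $g\to0$ at $z=ik$, uniformly in $x$. For large $k$, the function
$kg$ is close in $L^2$ to $\phi_t+\phi_x$, uniformly in time. These two facts give decay
in $L^2+L^\infty$.

This argument has several ancestors. The function $g$ is an analogue of the diagonal
Green's function, and \eqref{reg} below is the kind of identity behind the trace formula
of Deift and Trubowitz \cite{DT}. The principle that limit points are reflectionless is
due to Breimesser and Pearson \cite{BP} and Remling \cite{Re} for translations; Kotani
\cite{Ko} has a version for the KdV flow. Choosing between two expressions by the sign
of the phase is familiar from Deift and Zhou \cite{DZ}. The control of high frequencies
by the transmission coefficient at large imaginary parameter follows \cite{KVZ,KT,KV}.

For part (b) we average the solution over a short arc of a hyperbola and derive an ODE
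for the average. This is the testing of \cite{IT} written in hyperbolic coordinates,
where it needs no frequency localization. For part (c) we integrate the classical
conservation law attached to \eqref{bt} (see \cite{WSK}). This replaces the estimates
with two Lorentz boosts in \cite{KY}.

Our argument uses both smallness and integrability. It does not give the large data
results of \cite{CLL}, and unlike the method of \cite{CL} it is not meant for
nonintegrable models.

\section{Setup}

\subsection{Notations}
Implicit constants and the smallness of $\eps$ may depend on the fixed kink and on
$m,s$, but not on time. We write $\lra x=(1+x^2)^{1/2}$, $D=-i\partial_x$,
$\Box=\partial_t^2-\partial_x^2$, and $e=\frac12(f_t^2+f_x^2)+1-\cos f$ for the energy
density.

\subsection{Properties of the kinks}
Put $q(x)=4\arctan e^{\gamma x}$, so that $\wt K=q(x-c)$ and $\wt K_0=-\beta q'(x-c)$.
Then
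\begin{equation}\label{qid}
q'=2\gamma\sin\tfrac q2=2\gamma\sech\gamma x,\qquad \cos\tfrac q2=-\tanh\gamma x .
\end{equation}
The solution of $v_x+\gamma\tanh(\gamma(x-c))v=F$ with $v(c)=0$ is
\begin{equation}\label{defI}
\mcl I_cF(x)=\int_c^x\frac{\cosh\gamma(y-c)}{\cosh\gamma(x-c)}F(y)\,dy,
\qquad\text{and}\qquad |\mcl I_cF|\le2e^{-\gamma|\cdot|}*|F| .
\end{equation}
Hence $\mcl I_c$ and $\mcl G$ are bounded on $L^2$ and from $L^1+L^\infty$ to
$L^\infty$, uniformly in $c$. Note that $L^2+L^\infty\subset L^1+L^\infty$.

\subsection{Properties of the flow}
We record three standard facts.

\begin{lem}\label{lemflow}
Let $f,\phi$ be solutions.
\begin{enumerate}[\rm a)]
\item For $1\le r\le\infty$, the difference $v=f-\phi$ satisfies
\[
\norm{(v,v_t,v_x)(t)}_{L^r}\lesssim e^{C|t-t'|}\norm{(v,v_t,v_x)(t')}_{L^r}.
\]
\item If $\norm{(\phi,\phi_t)(0)}_{H^1\times L^2}\le\eps\ll1$, then
$\norm{(\phi,\phi_t)(t)}_{H^1\times L^2}\lesssim\eps$ for all $t\in\R$.
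\item For $u\in\R$ and $t\ge0$,
\[
\int_{t+u}^\infty e(t)\,dx\le\int_u^\infty e(0)\,dx,\qquad
t\int_{t+u}^\infty(1-\cos f(t))\,dx\le\int_u^\infty(x-u)e(0)\,dx .
\]
\end{enumerate}
\end{lem}

\begin{proof}
a) With $p_\pm=f_t\pm f_x$, equation \eqref{sg} reads $f_t=\frac12(p_++p_-)$,
$(\partial_t\mp\partial_x)p_\pm=-\sin f$. The right sides are globally Lipschitz.
Integrate along characteristics and use Gronwall's inequality.

b) By a), $\phi(t)\in H^1$. Hence
$\int_0^{|\phi(t,x)|}|\sin\frac r2|\,dr\le\norm{\phi_x\sin\frac\phi2}_{L^1}
\le E\lesssim\eps^2$. So $\phi$ is uniformly small, $1-\cos\phi\sim\phi^2$, and the
energy controls the norm.

c) By a) we may assume that $f$ is smooth. Let $j=f_tf_x$ and $V=1-\cos f$. Both pairs
\[
(X,Y)=(e,j),\qquad (X,Y)=\big((x-u)e+tj,\ (x-u)j+t(e-2V)\big)
\]
satisfy $X_t=Y_x$. Since $|j|\le e-V$, both have $X+Y\ge0$ on $x=t+u$ and $X-Y\ge0$
for $x\ge t+u$. So $\int_{t+u}^{L-t}X\,dx$ is nonincreasing while the interval is
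nonempty. For the second pair $X\ge tV$ on this interval. Let $L\to\infty$.
\end{proof}

The second multiplier in c) is the one that \cite{KY} takes from Wei and Yang \cite{WY}.

\section{The B\"acklund transform}\label{secbt}

\begin{prop}\label{propbt}
Fix $m,s\ge0$ and $K=Q(\cdot,\cdot;\beta_0,x_0)$. Let $f$ be a solution with
\[
\norm{(f-K,f_t-K_t)(0)}_{H^{m+1,s}\times H^{m,s}}\le\eps\ll1 .
\]
There are a velocity $\beta$ and a solution $\phi$ such that \eqref{bt} holds for all
times and
\[
|\beta-\beta_0|+\norm{(\phi,\phi_t)(0)}_{H^{m+1,s}\times H^{m,s}}\lesssim\eps .
\]
\end{prop}

\begin{proof}
At $t=0$, regard \eqref{btt} as an equation in $H^{m,s}$ for
$(\beta,\phi)\in(-1,1)\times H^{m+1,s}$, with parameter $(f-K,f_t-K_t)$. It depends
smoothly on all these variables, because $H^{m+1,s}$ is a Banach algebra,
$\sin\frac K2$ is a Schwartz function, and $\cos\frac K2$ is bounded with all its
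derivatives. At parameter zero it is solved by $(\beta_0,0)$. Put
$S=\sech\gamma_0(x-x_0)$, where $\gamma_0=(1-\beta_0^2)^{-1/2}$. The linearization at
this point is
\[
(\dot\beta,v)\mapsto S^{-1}(Sv)_x-2\gamma_0^3\dot\beta S .
\]
Given $h\in H^{m,s}$, put $h_1=h+2\gamma_0^3\dot\beta S$. A preimage of $h$ must
satisfy $\int Sh_1=0$, which determines $\dot\beta$. Then necessarily
\[
v(x)=S(x)^{-1}\int_{-\infty}^xSh_1=-S(x)^{-1}\int_x^\infty Sh_1 .
\]
The first formula for $x\le x_0$ and the second for $x\ge x_0$ give
$|v|\le2e^{-\gamma_0|\cdot|}*|h_1|$, so $v\in L^{2,s}$. Repeated use of
$v_x=\gamma_0\tanh(\gamma_0(x-x_0))v+h_1$ gives $v\in H^{m+1,s}$. Thus the linearization
is an isomorphism, and the implicit function theorem provides $\beta$ and $\phi(0)$ with
the stated bounds. Define $\phi_t(0)$ by \eqref{btx}. It is a smooth $H^{m,s}$-valued
function of the parameter that vanishes at zero, so it is $O(\eps)$.

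Let $\phi$ be the solution with these data. Let $R_1,R_2\in C_tL^2_x$ be the left minus
the right sides of the two equations \eqref{bt}. By \eqref{sg},
\[
(\partial_t-\partial_x)R_1=-\frac1a\cos\Big(\frac{f+\phi}2\Big)R_2,\qquad
(\partial_t+\partial_x)R_2=a\cos\Big(\frac{f-\phi}2\Big)R_1 .
\]
Both vanish at $t=0$, hence for all $t$ by Gronwall's inequality in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{secthm2}

Lemma \ref{lemflow} gives $\norm{(\phi,\phi_t)(t)}_{H^1\times L^2}\lesssim\eps$ and
$f(t)-K(t)\in H^1$. We fix $t$ and write
\[
N=\norm{(\phi,\phi_t)(t)}_{L^2+L^\infty}\lesssim\eps .
\]

\subsection{The choice of the center}
Since $f(t)$ is continuous and connects $0$ to $2\pi$, there is $c_0$ with
$f(t,c_0)=\pi$. The function $v=f(t)-q(\cdot-c_0)\in H^1$ vanishes at $c_0$. By
\eqref{btx}, \eqref{qid} and Taylor's formula,
\[
v=\mcl I_{c_0}F,\qquad |F|\lesssim|\phi_t|+|\phi|+v^2 .
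\]
So $n(r)=\sup_{|x-c_0|\le r}|v|$ satisfies $n\lesssim N+n^2$. As $n$ is continuous and
$n(0)=0$, we get $n\lesssim N$ for all $r$. Then
$\norm v_{L^2}\lesssim\eps+\eps\norm v_{L^2}$, and therefore
\begin{equation}\label{vbd}
\norm v_{L^\infty}\lesssim N,\qquad\norm v_{L^2}\lesssim\eps .
\end{equation}

We now move $c_0$ slightly to achieve \eqref{orth}. Let
\[
\Lambda(t,c)=\int f(t,x)\sech\gamma(x-c)\,dx,\qquad
\Lambda_0(c)=\int q(x)\sech\gamma(x-c)\,dx .
\]
Condition \eqref{orth} says that $\Lambda(t,c)=\Lambda_0(0)$. We have
$\Lambda_0'(c)=\int q'(x)\sech\gamma(x-c)\,dx>0$ and $\Lambda_0'(0)=4$. By \eqref{vbd},
$\Lambda(t,\cdot)-\Lambda_0(\cdot-c_0)$ and its derivative are $O(N)$ on $\R$. Hence
there is exactly one root $c=c(t)$, it satisfies $|c-c_0|\lesssim N$, and
$\Lambda_c\ge2$ there. Since $\Lambda$ is $C^1$ in $(t,c)$, the implicit function
theorem shows that $x(t)=c(t)-\beta t$ is $C^1$. From \eqref{vbd} we obtain
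\begin{equation}\label{phibd}
\norm{\varphi}_{L^\infty}\lesssim N,\qquad\norm{\varphi}_{L^2}\lesssim\eps .
\end{equation}

\subsection{Proof of parts i)--iv)}
Part ii) holds by construction. At $t=0$ we have $|q(c_0-x_0)-\pi|\lesssim\eps$, so
$|x(0)-x_0|\lesssim\eps$. Differentiating $\Lambda(t,c(t))=\Lambda_0(0)$ gives
\[
\Lambda_c\,x'(t)=-\int(f_t+\beta f_x)\sech\gamma(x-c)\,dx .
\]
By \eqref{btx} and \eqref{btt},
$f_t+\beta f_x=\phi_x+\beta\phi_t+2\gamma^{-1}\cos\frac f2\sin\frac\phi2$. This proves i).

Next, expand \eqref{btx} and \eqref{btt} around $(f,\phi)=(\wt K,0)$:
\begin{equation}\label{taylor}
(\varphi_x,\theta)=\big(\mcl A+\gamma\varphi\cos\tfrac{\wt K}2,\
\mcl B-\beta\gamma\varphi\cos\tfrac{\wt K}2\big)+O(\varphi^2+\phi^2).
\end{equation}
In particular,
\begin{equation}\label{ptw}
|\varphi_x|+|\theta|\lesssim|\varphi|+|(\phi,\phi_t,\phi_x)| .
\end{equation}
With \eqref{phibd}, these give iii) and the second formula in iv).

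Finally, by \eqref{taylor}, $\varphi=\mcl I_cF+\varphi(t,c)\sech\gamma(x-c)$ with
$F=\mcl A+O(\varphi^2+\phi^2)$. By \eqref{orth} and Fubini's theorem,
\[
\varphi(t,c)=-\frac\gamma2\int\mcl I_cF(x)\sech\gamma(x-c)\,dx
=-\frac12\int\sgn(y-c)e^{-\gamma|y-c|}F(y)\,dy .
\]
(The middle expression is the form used in \cite[Theorem 2]{KY}.) Thus
$\varphi=\mcl GF$. Since $\norm{\varphi^2+\phi^2}_{L^1+L^\infty}\lesssim N^2$, the first
formula in iv) follows.

\subsection{Proof of part v)}
By \eqref{ptw} it suffices to bound $\varphi$. We treat $x\ge0$, the other side being
symmetric. Let $u=x-t\ge R$. By \eqref{phibd}, $f$ takes values in $[-1,2\pi+1]$, where
$|f-2\pi|^2\sim1+\cos\frac f2$. Since $\lra x^{2s}e(0)\in L^1$, the Cauchy-Schwarz
inequality and Lemma \ref{lemflow} c) give
\[
|f(t,x)-2\pi|^2\lesssim\int_x^\infty|f_x\sin\tfrac f2|\,dx'
\lesssim\lra u^{-s}\min\{\lra u^{-s},t^{-1/2}\} .
\]
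By i), $x-c(t)\ge u+\frac12(1-\beta)t-C$. Hence
$|\wt K-2\pi|\le4e^{-\gamma(x-c)}\lesssim\lra u^{-s}t^{-1/4}$. As $s>1/2$, these two
bounds imply v).\qed

\section{Proof of Theorem \ref{thm1}}

Apply Proposition \ref{propbt} with the exponents $(0,s)$ in part (a) and $(m,1)$ in
part (b). Since $|\beta-\beta_0|\lesssim\eps$, the data of $f$ are within $O(\eps)$ of
those of $Q(\cdot,\cdot;\beta,x_0)$ in $H^1\times L^2$. So Theorem \ref{thm2} applies
and provides the path $x(t)$.

\subsection{The asymptotic stability}
The next proposition is proved in Appendix \ref{appA}.

\begin{prop}\label{propA}
Let $\phi$ be a solution with $\norm{(\phi,\phi_t,\phi_x)(0)}_{L^1\cap L^2}\ll1$. Then
\[
\lim_{t\to\infty}\big(\norm{\phi(t)}_{L^\infty}
+\norm{(\phi_t,\phi_x)(t)}_{L^2+L^\infty}\big)=0 .
\]
\end{prop}

It applies in both (a) and (b), because $L^{2,s}\subset L^1$ for $s>1/2$. With parts
i)--iii) of Theorem \ref{thm2}, it gives every claim in (a) except \eqref{lim2}. Let
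$R'>\max\{R,0\}$. By part v), and by Lemma \ref{lemflow} c) for $\phi(t,\pm x)$,
\[
\sup_{t\ge1}\norm{(\varphi,\varphi_x,\theta)(t)}_{L^2(|x|\ge t+R')}
\lesssim\lra{R'}^{1/2-s}+\norm{(\phi,\phi_t,\phi_x)(0)}_{L^2(|x|\ge R')} .
\]
The right side tends to zero as $R'\to\infty$. For fixed $R'$, the set
$\{t+R\le|x|\le t+R'\}$ has bounded measure, so the $L^2$ norm on it tends to zero by
\eqref{lim1}. This proves \eqref{lim2}.

\subsection{The asymptotics of the difference}
The next proposition is proved in Appendix \ref{appB}.

\begin{prop}\label{propB}
Let $m>3/2$, and let $\phi$ be a solution with
$\norm{(\phi,\phi_t)(0)}_{H^{m+1,1}\times H^{m,1}}\le\eps\ll1$. Then
\begin{equation}\label{decay}
\norm{(\phi,\phi_t,\phi_x)(t)}_{L^\infty}\lesssim\eps\lra t^{-1/2},\qquad t\ge0 .
\end{equation}
There are $\delta,\kappa\in(0,1/8]$ and a continuous $W$ with
$|W(\xi)|\lesssim\eps\lra\xi^{-1-2\delta}$ such that, with $\mcl W$ as in \eqref{defW},
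\begin{equation}\label{phiasy}
(\phi,\phi_t,\phi_x)=\Real\big[(1,-i\lra\xi,i\xi)\,\mcl W\big]
+O(\eps t^{-1/2-\kappa}),\qquad t>0 .
\end{equation}
\end{prop}

The decay in (b) follows from \eqref{decay} and Theorem \ref{thm2} iii). By
\eqref{phiasy}, $(\mcl A,\mcl B)=(\mcl A_W,\mcl B_W)+O(\eps t^{-1/2-\kappa})$. The
operator $\mcl G$ is bounded on $L^\infty$, and the errors in Theorem \ref{thm2} iv) are
$O(\eps^2\lra t^{-1})$. This gives \eqref{asy}.

\subsection{The boundedness of the center}
Part (c) is contained in the following statement.

\begin{prop}\label{propcenter}
The path in Theorem \ref{thm2} satisfies $|x(t)-x_0|\lesssim\eps$ for all $t\ge0$.
\end{prop}

\begin{proof}
Let $\sigma_\pm=\frac1a\cos\frac{f+\phi}2\pm a\cos\frac{f-\phi}2$. By \eqref{bt},
\[
\frac1a(\partial_t-\partial_x)\cos\frac{f+\phi}2=\sin\frac{f+\phi}2\sin\frac{f-\phi}2
=-a(\partial_t+\partial_x)\cos\frac{f-\phi}2 ,
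\]
so $\partial_t\sigma_+=\partial_x\sigma_-$. The function $\sigma_-$ is bounded and tends
to $\pm2\beta\gamma$ as $x\to\pm\infty$. Therefore
\[
\lim_{L\to\infty}\int_{-L}^L\big(\sigma_+(t,x)-\sigma_+(0,x)\big)\,dx=4\beta\gamma t .
\]
On the other hand,
$\sigma_+=2\gamma\cos\frac f2\cos\frac\phi2+2\beta\gamma\sin\frac f2\sin\frac\phi2$, so
by \eqref{qid},
\[
|\sigma_++2\gamma\tanh\gamma(x-c)|\lesssim
(|\varphi|+|\phi|)\sech\gamma(x-c)+\varphi^2+\phi^2 .
\]
The right side is $O(\eps)$ in $L^1$. Hence the limit above also equals
$4\gamma(c(t)-c(0))+O(\eps)$. This means that $|x(t)-x(0)|\lesssim\eps$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{propA}}\label{appA}

Let $p=\phi_t+\phi_x$, and let $v\cdot w=v_1w_1+v_2w_2$ be the \emph{bilinear} product
on $\Cp^2$. Besides the standard basis $e_1,e_2$, we use the rotated basis
$\wt e_1=(\cos\frac\phi2,\sin\frac\phi2)$, $\wt e_2=J\wt e_1$. We always assume
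$\Imag z\ge0$ and $z\ne0$, and we put
\[
\Theta=\tfrac12\big((t+x)z+(t-x)z^{-1}\big).
\]
By Lemma \ref{lemflow}, $(\phi,\phi_t,\phi_x)(t)$ lies in $L^1$ for every $t\in\R$ and
is bounded in $L^2$ uniformly in $t$.

\subsection{The Jost solutions}
For $\Psi=e^{-i\Theta/2}\mu$, the equation $\Psi_x=A_+\Psi$ becomes
\begin{equation}\label{mueq}
\mu_x=\mcl M\mu:=\frac{iz}2\mu_2e_2-\frac i{2z}\wt\mu_2\wt e_2+\frac p4J\mu,
\qquad \wt\mu_2=\mu\cdot\wt e_2 .
\end{equation}
This system is dissipative:
\begin{equation}\label{diss}
\partial_x|\mu|^2=-(\Imag z)\big(|\mu_2|^2+|z|^{-2}|\wt\mu_2|^2\big)\le0 .
\end{equation}
So its propagator $T(x,y)$ is a contraction for $x\ge y$, and is unitary for real $z$.
We have
\[
T(x,y)e_1=e_1+\int_y^xT(x,y')\mcl M(y')e_1\,dy',\qquad
|\mcl Me_1|\le|z|^{-1}|\phi|+|p| .
\]
Hence $\mu(t,x;z)=\lim_{y\to-\infty}T(x,y)e_1$ exists, locally uniformly in $z$. It
solves \eqref{mueq} and tends to $e_1$ as $x\to-\infty$. By Duhamel's formula, every
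locally absolutely continuous $v$ with $v(-\infty)=e_1$ satisfies
\begin{equation}\label{compare}
\norm{\mu-v}_{L^\infty}\le\norm{v_x-\mcl Mv}_{L^1}.
\end{equation}

Let $\check\mu$ be the same function for the solution $-\phi(-t,-x)$, and put
$\nu(t,x)=(\check\mu_2,\check\mu_1)(-t,-x)$. Then $e^{i\Theta/2}\nu$ solves
$\Psi_x=A_+\Psi$, and $\nu\to e_2$ as $x\to+\infty$. Both $\mu$ and $\nu$ are continuous
in $z$, holomorphic for $\Imag z>0$, and real for imaginary $z$. Moreover
$|\mu|,|\nu|\le1$, with equality for real $z$.

\begin{lem}\label{lemjost}
The determinant $\Delta=\mu_1\nu_2-\mu_2\nu_1$ depends only on $z$, and
$|\Delta-1|\le1/2$. For real $z$ we have $\mu\cdot\bar\nu=b(z)e^{i\Theta}$, where
$|b|\le1$ and $b$ does not depend on $(t,x)$.
\end{lem}

\begin{proof}
Suppose first that the data are in $C_c^\infty$, and let $\Psi=e^{-i\Theta/2}\mu$. By
compatibility, $\Psi_t-A_-\Psi$ solves the first equation in \eqref{lax}. It vanishes
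for $x$ near $-\infty$, hence everywhere. So $e^{-i\Theta/2}\mu$, and likewise
$e^{i\Theta/2}\nu$, solves both equations. The matrices $A_\pm$ are trace-free, and
skew-Hermitian for real $z$. Thus the determinant of these two solutions is constant,
and so is their Hermitian product for real $z$. These identities pass to general data by
approximation, using Lemma \ref{lemflow} a) with $r=1$ and \eqref{compare}.

It remains to estimate $\Delta$ at $t=0$. Apply \eqref{compare} with $v=e_1$ if
$|z|\ge1$, and with $v=\wt e_1$ if $|z|\le1$. In both cases
$|v_x-\mcl Mv|\lesssim|(\phi,\phi_t,\phi_x)|$ and $|v-e_1|\le\norm{\phi_x}_{L^1}$. So
$\mu-e_1$ is small uniformly in $z$, and so is $\nu-e_2$.
\end{proof}

We now define
\[
g(t,x;z)=\frac{\mu\cdot\nu}{\Delta},\qquad\text{so that }|g|\le2 .
\]

\subsection{The limit $t\to\infty$}

\begin{lem}\label{lemweak}
For each $k>0$, $\norm{g(t,\cdot;ik)}_{L^\infty}\to0$ as $t\to\infty$.
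\end{lem}

\begin{proof}
For real $z$, the pairs $(\nu,J\bar\nu)$ and $(\mu,J\bar\mu)$ are orthonormal bases of
$\Cp^2$. Expanding in them gives
\[
\mu=be^{i\Theta}\nu-\Delta J\bar\nu,\qquad \nu=\bar be^{-i\Theta}\mu+\Delta J\bar\mu .
\]
Since $v\cdot J\bar v$ is purely imaginary for every $v\in\Cp^2$, we obtain
\begin{equation}\label{reg}
\Real g=\Real\Big(\frac b\Delta e^{i\Theta}\,\nu\cdot\nu\Big)
=\Real\Big(\frac{\bar b}\Delta e^{-i\Theta}\,\mu\cdot\mu\Big),
\qquad z\in\R\setminus\{0\}.
\end{equation}

Take any $t_n\to\infty$ and $x_n\in\R$, and let a subscript $n$ denote evaluation at
$(t_n,x_n)$. It suffices to show that $g_n(ik)\to0$ along a subsequence. With
$r_n=t_n+|x_n|$, we may assume that $(t_n\pm x_n)/r_n\to d_\pm$, where
$(d_+,d_-)\ne(0,0)$. Then, locally uniformly in $z\neq0$,
\[
\Imag\Theta_n=\tfrac12r_n(\Imag z)\big(d(z)+o(1)\big),\qquad d(z)=d_+-d_-|z|^{-2}.
\]
The function $d$ has at most two real zeros.

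Let $I\subset\R\setminus\{0\}$ be a compact interval on which $d>0$. Since $d$ depends
only on $|z|$, it is also positive on the upper semicircle $\Gamma$ with diameter $I$.
By Cauchy's theorem and dominated convergence,
\[
\Big|\int_Ie^{i\Theta_n}\,\nu_n\cdot\nu_n\,dz\Big|
\le\int_\Gamma e^{-\Imag\Theta_n}\,|dz|\to0 .
\]
The functions $e^{i\Theta_n}\nu_n\cdot\nu_n$ are bounded by $1$ on $\R$. So they tend to
zero weak-$*$ in $L^\infty(\R\cap\{d>0\})$. In the same way,
$e^{-i\Theta_n}\mu_n\cdot\mu_n\to0$ weak-$*$ in $L^\infty(\R\cap\{d<0\})$. The factors
$b/\Delta$ and $\bar b/\Delta$ are bounded and independent of $n$. By \eqref{reg},
$\Real g_n\to0$ weak-$*$ in $L^\infty(\R)$. Finally, $g_n(ik)$ is real and $\Real g_n$
is a bounded harmonic function, so
\[
g_n(ik)=\frac1\pi\int_\R\frac{k}{z^2+k^2}\Real g_n(z)\,dz\to0 .\qedhere
\]
\end{proof}

\subsection{The limit $k\to\infty$}

\begin{lem}\label{lemhigh}
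We have $\sup_{t\in\R}\norm{p(t)-kg(t,\cdot;ik)}_{L^2}\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Let $z=ik$ with $k$ large. Norms without subscript are $L^2_x$ norms, and all bounds are
uniform in $t$. The second component of \eqref{mueq} is
\begin{equation}\label{mu2}
\partial_x\mu_2+\frac k2\mu_2=h:=\frac p4\mu_1-\frac1{2k}\wt\mu_2\cos\frac\phi2,
\qquad \wt\mu_2=\mu_2\cos\frac\phi2-\mu_1\sin\frac\phi2 .
\end{equation}
By \eqref{diss}, $\norm{\mu_2}\le1$. Hence $\norm h\lesssim1$ and $\mu_2\in H^1$. As
$x\to+\infty$ we then have $\mu_2\to0$, and $\mu_1\to\Delta$ because $\nu\to e_2$.
Integrating the square of \eqref{mu2}, and integrating \eqref{diss}, we get
\begin{equation}\label{two}
4\norm{\partial_x\mu_2}^2+k^2\norm{\mu_2}^2=4\norm h^2,\qquad
k^2\norm{\mu_2}^2+\norm{\wt\mu_2}^2=k(1-\Delta^2).
\end{equation}
The first identity gives $\norm{\mu_2}+\norm{\mu_2}_{L^\infty}^2\lesssim1/k$. The second
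then gives $1-\Delta^2\lesssim1/k$. Since $\Delta^2\le|\mu|^2\le1$, and $\mu_1$ is
continuous with $\mu_1(-\infty)=1$, it follows that
\begin{equation}\label{mu1}
\norm{\mu_1-1}_{L^\infty}+|\Delta-1|\lesssim1/k .
\end{equation}
Consequently $\norm{h-p/4}+\norm{\wt\mu_2+\sin\frac\phi2}\lesssim1/k$. Subtracting the
two identities in \eqref{two} yields
\[
4\norm{\partial_x\mu_2}^2=\int\Big(\frac{p^2}4+\sin^2\frac\phi2\Big)dx
-k(1-\Delta^2)+O(1/k).
\]
The integral equals $E/2+P$, and $\Delta$ is conserved. Hence
\[
\norm{\partial_x\mu_2(t)}^2=\norm{\partial_x\mu_2(0)}^2+O(1/k).
\]
At $t=0$, \eqref{mu2} gives
$\norm{\partial_x\mu_2}\lesssim\norm{\partial_x(\partial_x+k/2)^{-1}p(0)}+1/k$. This
tends to zero by Plancherel's theorem and dominated convergence. So
$\sup_t\norm{\partial_x\mu_2}\to0$, and \eqref{mu2} shows that
$\sup_t\norm{p-2k\mu_2}\to0$.

The same result for $-\phi(-t,-x)$ reads $\sup_t\norm{p-2k\nu_1}\to0$, and \eqref{mu1}
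holds for $\nu_2$. The claim follows from $kg=(\mu_1\,k\nu_1+\nu_2\,k\mu_2)/\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
Write $p=(p-kg)+kg$ at $z=ik$. Let first $t\to\infty$ and then $k\to\infty$. Lemmas
\ref{lemweak} and \ref{lemhigh} show that $\phi_t+\phi_x\to0$ in $L^2+L^\infty$. Applied
to $\phi(t,-x)$, they give the same for $\phi_t-\phi_x$. Finally, averaging over
intervals of length $L\ge1$ gives
\[
\norm\phi_{L^\infty}\le L^{-1/2}\norm\phi_{L^2}+L\norm{\phi_x}_{L^2+L^\infty}.
\]
Let $t\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{propB}}\label{appB}

After lowering $m$ if necessary, we may write
\[
m=\tfrac32+4\delta,\quad 0<\delta\le\tfrac18,\qquad\text{and we set}\quad
M=\frac5\delta\ge40,\quad\kappa=\frac{2\delta}{M+1}.
\]
Let $T\ge1$ and assume that
\begin{equation}\label{boot}
\norm{(\phi,\phi_t,\phi_x)(t)}_{L^\infty}\le\eps^{1/2}\lra t^{-1/2},
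\qquad 0\le t\le T+1 .
\end{equation}
We will prove \eqref{decay} on $[1,T]$ with a constant independent of $T$. By Lemma
\ref{lemflow} a) with $r=\infty$, \eqref{boot} then holds up to time $T+2$ if $\eps$ is
small. The same lemma gives \eqref{decay} on $[0,2]$, and hence \eqref{boot} for $T=1$.
By induction, \eqref{decay} and all the estimates below hold for every $T$.

\subsection{The energy estimates}
Let $V$ be $V_1=1-\cos\phi$ or $V_2=1-\frac{\sin\phi}\phi$. By \eqref{boot},
multiplication by $V$ has norm $O(\eps\lra t^{-1})$ on $L^2$ and on $H^1$, hence on
$H^{m-1}$. If $(\Box+1)\psi=V\psi+F$, Gronwall's inequality gives
\[
\norm{(\psi,\psi_t)(t)}_{H^m\times H^{m-1}}\lesssim\lra t^{C\eps}
\Big(\norm{(\psi,\psi_t)(0)}_{H^m\times H^{m-1}}+\int_0^t\norm F_{H^{m-1}}\,dt'\Big).
\]
The left side need not be known to be finite in advance, because the linear equation has
unique solutions in $C_tL^2_{\rm loc}$.

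Let $Z=t\partial_x+x\partial_t$. The functions $\phi_x$ and $Z\phi$ solve this equation
with $V=V_1$ and $F=0$. The functions $\phi$ and $x\phi$ solve it with $V=V_2$, and with
$F=0$ and $F=-2\phi_x$ respectively. All four have data of size $O(\eps)$. So for small
$\eps$ and $t\le T+1$,
\begin{equation}\label{energy}
\norm{(\phi,\phi_t)}_{H^{m+1}\times H^m}
+\norm{(Z\phi,\partial_tZ\phi)}_{H^m\times H^{m-1}}
+\lra t^{-1}\norm{x\phi}_{H^m}\lesssim\eps\lra t^\kappa .
\end{equation}
In particular, $\phi\in C^2$ and $|\phi|+|Z\phi|\lesssim\eps\lra t^\kappa$.

Define the profile $h(t)$ by $\lra D\phi+i\phi_t=e^{-it\lra D}h$. Using
$\lra Dx\lra D=x(1-\partial_x^2)-\partial_x$ and \eqref{sg}, we compute
\[
e^{-it\lra D}(xh)=(x-tD\lra D^{-1})(\lra D\phi+i\phi_t)
=iZ\phi+\lra D^{-1}(V_2\,x\phi-\partial_tZ\phi).
\]
Thus \eqref{energy} implies
\begin{equation}\label{profile}
\norm{h(t)}_{H^{m,1}}\lesssim\eps\lra t^\kappa .
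\end{equation}

\subsection{The pointwise estimates}

\subsubsection{Linear decay}
We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} in the following form. If
$\Phi'$ and $b$ are real and monotone on an interval $I$, then
\[
\Big|\int_Ie^{i\Phi}b\Big|\lesssim\sup_I|b|\cdot
\min\Big\{\big(\inf_I|\Phi'|\big)^{-1},\big(\inf_I|\Phi''|\big)^{-1/2}\Big\}.
\]

\begin{lem}\label{lemlin}
Let $t\ge1$, $\alpha\ge4\delta$ and $\omega(x)=(1-|x|/t)_+^{1/2}$. Then
\[
|e^{-it\lra D}v|\lesssim_\alpha t^{-1/2}(\omega^\alpha+t^{-2\delta})
\norm v_{H^{3/2+\alpha,1}} .
\]
\end{lem}

\begin{proof}
We have $e^{-it\lra D}v=\mcl K*\lra D^{3/2+\alpha}v$, where
\[
\mcl K(x)=\frac1{2\pi}\int e^{i\Phi}\lra\eta^{-3/2-\alpha}\,d\eta,\qquad
\Phi=x\eta-t\lra\eta .
\]
Split the integral into the pieces $N\le\lra\eta<2N$ with $N=1,2,4,\dots$. On each piece
$|\Phi''|\sim tN^{-3}$, so it contributes $O(t^{-1/2}N^{-\alpha})$. If $N\omega\le1/4$,
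then $|\Phi'|\ge t(\frac18N^{-2}-\omega^2)\gtrsim tN^{-2}$, so it contributes
$O(t^{-1}N^{1/2})$. Use the second bound when $N\omega\le1/4$ and $N\le t^{1/2}$, and
the first bound otherwise. This gives
\[
|\mcl K|\lesssim t^{-3/4}+t^{-1/2}(\omega^\alpha+t^{-\alpha/2})
\lesssim t^{-1/2}(\omega^\alpha+t^{-2\delta}).
\]
To conclude, note that
$\omega(x-x')^\alpha\lesssim\omega(x)^\alpha+(|x'|/t)^{2\delta}$, and that
$\norm{\lra x^{2\delta}F}_{L^1}\lesssim\norm F_{L^{2,1}}$.
\end{proof}

Apply the lemma to $h$ and $\partial_x\lra D^{-1}h$ with $\alpha=4\delta$, and to
$\lra D^{-1}h$ with $\alpha=1+4\delta$. By \eqref{profile}, for $1\le t\le T$,
\begin{equation}\label{rough}
|\phi_t|+|\phi_x|\lesssim\eps t^{\kappa-1/2}(\omega^{4\delta}+t^{-2\delta}),\qquad
|\phi|\lesssim\eps t^{\kappa-1/2}(\omega^{1+4\delta}+t^{-2\delta}).
\end{equation}

In the cone $|x|<t$ we use the coordinates $t=\rho\cosh y$, $x=\rho\sinh y$. Then
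$\xi=\sinh y$ and $\partial_y=Z$. We write $\lambda=\cosh y=\lra\xi$, so that
$t=\rho\lambda$ and $\omega\sim\lambda^{-1}$. Let
\[
\Omega=\{|x|<t,\ \rho\ge\lambda^M\}=\{|x|<t,\ t\ge\lambda^{M+1}\}.
\]
Outside $\Omega$ we have $\omega\lesssim t^{-1/(M+1)}$, so \eqref{rough} gives
\begin{equation}\label{outside}
|(\phi,\phi_t,\phi_x)|\lesssim\eps t^{-1/2-\kappa},\qquad
(t,x)\notin\Omega,\quad 1\le t\le T.
\end{equation}

\subsubsection{Estimates on hyperbolas}
From now on $(t,x)\in\Omega$ and $t\le T$. Then $\rho\ge1$, $\lambda\le\rho^{1/40}$ and
$t^\kappa\le\rho^{1/160}$. Set $w=\rho^{1/2}\phi$ and $U=w+iw_\rho$. Since
$\Box=\partial_\rho^2+\rho^{-1}\partial_\rho-\rho^{-2}\partial_y^2$, equation \eqref{sg}
becomes
\begin{equation}\label{Ueq}
U_\rho+iU=i\rho^{-2}\big(w_{yy}-\tfrac14w\big)+\frac{i}{6\rho}w^3+O(\rho^{-2}|w|^5).
\end{equation}
We have $\partial_t=\lambda\partial_\rho-\xi\rho^{-1}Z$ and
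$\partial_x=-\xi\partial_\rho+\lambda\rho^{-1}Z$. Also
$\lambda\rho^{-1}(|\phi|+|Z\phi|)\lesssim\eps\lambda^2t^{\kappa-1}\le\eps t^{-3/4}$.
Hence
\begin{equation}\label{phiU}
(\phi,\phi_t,\phi_x)=\rho^{-1/2}\Real\big[(1,-i\lambda,i\xi)\,U\big]+O(\eps t^{-3/4}).
\end{equation}
In $\Omega$ we have $t^{-1/4}\le t^{-2\delta}\le\lambda^{-10}$. So \eqref{rough} and the
first two components of \eqref{phiU} give
\begin{equation}\label{Urough}
|U|\lesssim\eps t^\kappa\lambda^{-3/2-4\delta}\le\eps\rho^{1/160}.
\end{equation}

By symmetry we may assume $y\ge0$. Let $I=[y-\rho^{-1/2},y]$. We claim that
\begin{equation}\label{osc}
\norm{U_y(\rho,\cdot)}_{L^1(I)}\lesssim\eps\rho^{-1/5}.
\end{equation}
For $y'\in I$ we have $\rho\cosh y'\le\max\{t,\rho\cosh\rho^{-1/2}\}\le t+1$, and so
$\cosh y'\le2\lambda$. Integrate the energy identity for $\psi=Z\phi$ over the region
$0\le t'\le\min\{t+1,\sqrt{\rho^2+x'^2}\}$. By \eqref{energy}, the initial energy and the
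source term $V_1\psi\psi_t$ contribute $O(\eps^2t^{2\kappa})$. The flux through the flat
part of the top is nonnegative. On the hyperbola, twice the flux density is
\[
\big(\psi^2+\psi_t^2+\psi_x^2+2\psi_t\psi_x\tanh y'\big)\,dx'
\ge\Big(\psi^2+\frac{\psi_\rho^2}{\cosh^2y'}\Big)\rho\cosh y'\,dy' .
\]
Since $|U_y|^2\lesssim\rho(\psi^2+\psi_\rho^2)$, we obtain
$\norm{U_y}_{L^2(I)}\lesssim\eps\lambda^{1/2}t^\kappa$. The Cauchy-Schwarz inequality
gains a factor $\rho^{-1/4}$, and \eqref{osc} follows.

\subsubsection{The equation along a ray}
Fix $y$, and fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. For
$\lambda^M\le\rho\le T/\lambda$ define
\[
B(\rho)=e^{i\rho}\int\chi(\zeta)\,U(\rho,y-\zeta\rho^{-1/2})\,d\zeta .
\]
By \eqref{osc} and \eqref{Urough},
\begin{equation}\label{UB}
U(\rho,\cdot)=e^{-i\rho}B+O(\eps\rho^{-1/5})\ \text{ on }I,\qquad
|B|\lesssim\eps\rho^{1/160}.
\end{equation}
Differentiation gives
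\[
B'=e^{i\rho}\int\chi(\zeta)\big(U_\rho+iU+\tfrac12\zeta\rho^{-3/2}U_y\big)\,d\zeta .
\]
Insert \eqref{Ueq}, and use
$\int\chi w_{yy}\,d\zeta=\rho^{1/2}\int\chi'w_y\,d\zeta$. The terms containing $U_y$ and
$w_{yy}$ are then both $O(\rho^{-1}\norm{U_y}_{L^1(I)})$. In the other terms we use
\eqref{UB}. The result is
\begin{align*}
B'&=\frac i{6\rho}e^{i\rho}\big(\Real e^{-i\rho}B\big)^3+O(\eps\rho^{-7/6})\\
&=\frac i{48\rho}\big(3|B|^2B+e^{-2i\rho}B^3+3e^{2i\rho}|B|^2\bar B
+e^{4i\rho}\bar B^3\big)+O(\eps\rho^{-7/6}).
\end{align*}
We remove the three oscillating terms by setting
\[
\wt B=B+\frac1{48\rho}\Big(\frac12e^{-2i\rho}B^3-\frac32e^{2i\rho}|B|^2\bar B
-\frac14e^{4i\rho}\bar B^3\Big).
\]
Since $|\wt B-B|+|B'|\lesssim\eps\rho^{-9/10}$, we get
\begin{equation}\label{ode}
\wt B'=\frac i{16\rho}|\wt B|^2\wt B+O(\eps\rho^{-7/6}),\qquad
U(\rho,y)=e^{-i\rho}\wt B+O(\eps\rho^{-1/5}).
\end{equation}
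The cubic term does not change the modulus, so
$\frac d{d\rho}|\wt B|=O(\eps\rho^{-7/6})$. The ray enters $\Omega$ at $\rho=\lambda^M$.
There $t^\kappa=\lambda^{2\delta}$ and $\rho^{-1/6}\le\lambda^{-6}$. Integrating from
that point and using \eqref{Urough}, we find
\begin{equation}\label{Usharp}
|\wt B|+|U|\lesssim\eps\lambda^{-3/2-2\delta}.
\end{equation}
Together with \eqref{phiU} and \eqref{outside}, this proves \eqref{decay} on $[1,T]$ and
completes the induction.

\subsection{Asymptotics}
Now \eqref{ode} holds for all $\rho\ge\lambda^M$. So
$|\wt B|=\ell+O(\eps\rho^{-1/6})$ for some $\ell=\ell(y)\ge0$. By \eqref{ode} and
\eqref{Usharp}, the derivative of $\wt B\exp(-\frac i{16}\ell^2\ln\rho)$ is
$O(\eps\rho^{-7/6})$. This function therefore has a limit $B_\infty(y)$, with
$|B_\infty|=\ell$, and
\[
U=B_\infty\exp\Big(-i\rho+\frac i{16}|B_\infty|^2\ln\rho\Big)+O(\eps\rho^{-1/6})
\qquad\text{in }\Omega .
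\]
The convergence is locally uniform in $y$, so $B_\infty$ is continuous. Define
\[
W(\xi)=\lambda^{1/2}B_\infty\exp\Big(-\frac i{16}|B_\infty|^2\ln\lambda\Big).
\]
Then $|W|\lesssim\eps\lambda^{-1-2\delta}$ by \eqref{Usharp}. Since $\rho=t/\lambda$ and
$|B_\infty|^2=|W|^2/\lambda$, we have $\rho^{-1/2}U=\mcl W+O(\eps\rho^{-2/3})$. In
$\Omega$, $\lambda\rho^{-2/3}=\lambda^{5/3}t^{-2/3}\le t^{-5/8}$. So \eqref{phiU} gives
\eqref{phiasy} in $\Omega$.

In the rest of the cone $t<\lambda^{M+1}$, and hence
$\lambda|\mcl W|\lesssim\eps t^{-1/2}\lambda^{-2\delta}\le\eps t^{-1/2-\kappa}$. Outside
the cone $\mcl W=0$. Thus \eqref{phiasy} outside $\Omega$ follows from \eqref{outside}
when $t\ge1$, and from \eqref{decay} when $t\le1$.\qed

\end{document}
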